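\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathcal B}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Singular values and the large scale geometry of negatively curved $\R^n\rtimes\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xie's quasiisometric classification of the negatively curved groups $\R^n\rtimes_A\R$, and of his biLipschitz rigidity theorem for their ideal boundaries. One integral estimate shows that, once the trace of $A$ is normalized, the growth rates of the singular values of $e^{tA}$ are quasisymmetric invariants. These rates determine the real part Jordan form of $A$. The proof uses no induction, differentiability theorem or cohomology.
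\end{abstract}

{\small {\bf Mathematics Subject Classification (2020).} 20F65, 30L10, 53C30.}

\tableofcontents

\section{Introduction}\label{intro}

This paper gives a short proof of two theorems of Xie \cite{X2} on the negatively curved solvable Lie groups $\R^n\rtimes\R$ and their ideal boundaries.

Throughout, $A$ and $B$ denote real $n\times n$ matrices with spectrum in the open right half plane. The one-parameter group $e^{tA}$ defines a semidirect product $G_A=\R^n\rtimes_A\R$, which is Gromov hyperbolic by the work of Heintze \cite{H}. Its ideal boundary is $\R^n\cup\{\infty\}$. On $\R^n$ there is a translation invariant quasimetric $D_A$, which $e^{tA}$ multiplies by $e^t$. The definition, recalled in Section \ref{groups}, involves an inner product on $\R^n$. This may be chosen arbitrarily for each of $A$ and $B$.

Discarding the imaginary parts of the diagonal entries in the complex Jordan form of $A$ gives its \emph{real part Jordan form}, which we consider up to the order of the blocks. We write $\lambda_1$ and $\mu_1$ for the least real part of an eigenvalue of $A$ and of $B$, and we put $\epsilon=\lambda_1/\mu_1$.

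The two theorems are the following. We state the second in the quantitative form of \cite[Section 5]{X2}. The terminology is explained in Section \ref{defs}.

\begin{theorem}[Xie]\label{main1}
A quasisymmetric map from $(\R^n,D_A)$ onto $(\R^n,D_B)$ exists if and only if, for some $s>0$, the real part Jordan forms of $A$ and $sB$ coincide.
\end{theorem}

\begin{theorem}[Xie]\label{main2}
Assume that the real part Jordan form of $A$ is not scalar, and let $F:(\R^n,D_A)\to(\R^n,D_B)$ be $\eta$-quasisymmetric. Then $F:(\R^n,D_A^\epsilon)\to(\R^n,D_B)$ is a $K$-quasisimilarity, and in particular is biLipschitz. The constant $K$ is determined by $\eta$, $A$, $B$ and the two inner products.
\end{theorem}

The scalar case has to be excluded, since Euclidean space has quasisymmetric maps that are not biLipschitz.

We also derive the two principal consequences for the groups, which are again due to Xie.

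\begin{corollary}\label{c1}
The groups $G_A$ and $G_B$ are quasiisometric exactly when the real part Jordan forms of $A$ and $sB$ coincide for some $s>0$.
\end{corollary}

\begin{corollary}\label{c2}
Assume that the real part Jordan form of $A$ is not scalar. Let $f:G_A\to G_B$ be a quasiisometry with boundary map $F$. Then $F(\infty)=\infty$, and $f$ is at bounded distance from the map $(x,t)\mapsto(F(x),\epsilon t)$. Moreover $f$ is an almost similarity: $d(f(p),f(q))-\epsilon\, d(p,q)$ is bounded.
\end{corollary}

The classification for diagonalizable matrices goes back to Pansu \cite{P}. Farb and Mosher \cite{FM} obtained it in general under the assumption that the quasiisometry respects height. Theorem \ref{main2} was first proved for diagonal matrices in \cite{SX} and for a $2\times2$ Jordan block in \cite{X1}. Starting from these cases, the proof in \cite{X2} runs one induction on the size of the Jordan blocks and another on the number of eigenvalues. It relies on packing estimates for Kleiner's $Q$-variation and on the almost everywhere differentiability of quasiconformal maps.

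Carrasco Piaggio \cite{C} later gave a more direct proof. He introduces a localized Orlicz cohomology, shows that it is a quasiisometry invariant, identifies it in degree one with a function space on the boundary, and studies this space for a two-parameter family of Young functions. His method applies to many other Heintze groups. The passage from an invariant foliation to the biLipschitz property was put in general form by Le Donne and Xie \cite{LX}. Together, \cite{C} and \cite{LX} form the simplest earlier route that we know.

Our proof rests on one inequality. Rescale $B$ so that $\tr A=\tr B$. Then a quasisymmetric map $F$ satisfies, locally and for $t\ll0$,
\[
\int\big|e^{-tB}\big(F(x+v)-F(x)\big)\big|\,dx\le C\big(1+|e^{-tA}v|\big).
\]
If the $i$-th singular value of $e^{tB}$ were much smaller than that of $e^{tA}$, this would force $F$ to map an $i$-dimensional cube into an $(i-1)$-dimensional plane. So the singular values are comparable, and Theorem \ref{main1} follows by linear algebra. Applied to the largest singular value, the same inequality gives an invariant foliation, from which Theorem \ref{main2} follows quickly. Besides linear algebra and basic integration theory, the proofs of the two theorems use only invariance of domain.

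Several ingredients are borrowed. The inequality is a version of the classical length--volume argument for quasiconformal maps (see \cite{V}), which was brought to these boundaries in \cite{P}. Chains whose direction varies with the scale already occur in \cite[Section 4]{X2}. Lemma \ref{reduce} is essentially \cite[Proposition 4.1]{FM}, and Lemma \ref{sing} is a standard $SL_2$ computation. The foliation in Lemma \ref{leaves} is the one in \cite[Theorem 1.1]{C}. Lemma \ref{stretch} and the argument after it are a shortened special case of the proof in \cite[Section 3]{LX}. All of these are proved below. What we believe to be new is to keep the whole matrix $e^{-tB}$ inside the estimate and to compare all singular values at once. This replaces both the inductions of \cite{X2} and the function spaces of \cite{C}.

\section{Some basic definitions}\label{defs}

In this section we fix terminology for maps and matrices.

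Let $\eta$ be a homeomorphism of $[0,\infty)$. A bijection $F:(X,d)\to(X',d')$ of quasimetric spaces is \emph{$\eta$-quasisymmetric} if
\[
\frac{d'(F(x),F(y))}{d'(F(x),F(z))}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)
\qquad\text{whenever } x\ne z.
\]
In particular $\eta(1)\ge1$. (For our spaces it is equivalent to require this only for distinct triples, since the triples $x,x+u,x-u$ already force $\eta(1)\ge1$.) The inverse of $F$ is $\eta'$-quasisymmetric with $\eta'(r)=1/\eta^{-1}(1/r)$, and both maps are continuous. Raising $d$ or $d'$ to a positive power, or composing $F$ with biLipschitz maps, preserves quasisymmetry quantitatively.

We call $F$ a \emph{$K$-quasisimilarity} if, for some $C>0$, the ratio $d'(F(x),F(y))/d(x,y)$ lies in $[C/K,CK]$ for all $x\ne y$.

We write $|\cdot|$ for the standard norm on $\R^n$, $\|\cdot\|$ for the operator norm, and $\vol$ for Lebesgue measure. For positive functions of $t$, the notation $f\asymp g$ means that $f/g$ and $g/f$ are bounded as $t\to-\infty$.

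An invertible matrix can be written as $M=O\Sigma O'$, with $O,O'$ orthogonal and $\Sigma$ diagonal. The diagonal entries $\sigma_1(M)\ge\dots\ge\sigma_n(M)>0$ are the \emph{singular values} of $M$, and their product is $|\det M|$. The columns $v_1,\dots,v_n$ of $O$ form an orthonormal basis with
\begin{equation}\label{svd}
|M^{-1}v_i|=1/\sigma_i(M),\qquad |M^{\top}v_i|=\sigma_i(M).
\end{equation}
Since $\sigma_i(PMQ)\le\|P\|\,\|Q\|\,\sigma_i(M)$, a fixed change of basis alters each singular value by a bounded factor.

We use invariance of domain in the following form: there is no continuous injection of an $i$-dimensional cube into $\R^{i-1}$.

\section{Negatively curved $\R^n\rtimes\R$}\label{groups}

In this section we recall the quasimetric $D_A$ and prove two facts of linear algebra.

Let $|\cdot|_*$ be the norm of an inner product on $\R^n$. We give $G_A=\R^n\times\R$ the left invariant metric $|e^{-tA}dx|_*^2+dt^2$. Up to a constant factor, every left invariant metric that makes the two factors orthogonal is of this form. For $x\ne y$, put
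\[
D_A(x,y)=e^t,\qquad\text{where } t=\min\{s\in\R:\ |e^{-sA}(x-y)|_*=1\},
\]
and put $D_A(x,x)=0$. Then $D_A$ is symmetric and translation invariant, and
\begin{equation}\label{scale}
D_A(e^{tA}x,e^{tA}y)=e^tD_A(x,y),\qquad D_{sA}=D_A^{1/s}\quad(s>0).
\end{equation}

Let $\Ball_A(x,r)=\{y:D_A(x,y)\le r\}$. Since $\|e^{sA}\|\to0$ as $s\to-\infty$, we have
\[
\Ball_A(x,e^t)=x+\bigcup_{s\le t}e^{sA}\{w:|w|_*\le1\}=x+e^{tA}\Ball_A(0,1).
\]
These balls are compact Euclidean neighborhoods of $x$. They shrink to $x$ as $t\to-\infty$, and they contain any given bounded set when $t$ is large. In particular $D_A$ induces the usual topology. Also
\begin{equation}\label{volume}
\vol\Ball_A(x,e^t)=e^{t\tr A}\vol\Ball_A(0,1).
\end{equation}

The first lemma removes both the inner product and the imaginary parts of the eigenvalues.

\begin{lemma}\label{reduce}
Let $J$ be the real part Jordan form of $A$, and define $D_J$ and $G_J$ using the standard norm. There is a linear isomorphism $P$ of $\R^n$ such that $P:(\R^n,D_A)\to(\R^n,D_J)$ is biLipschitz, and $(x,t)\mapsto(Px,t)$ is a biLipschitz map $G_A\to G_J$.
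\end{lemma}

\begin{proof}
Let $N$ be the nilpotent Jordan block of size $m$. A real Jordan block with eigenvalues $a\pm ib$ has the form
\[
(aI_m+N)\otimes I_2+I_m\otimes\begin{pmatrix}0&-b\\ b&0\end{pmatrix}.
\]
The two summands commute, and the second is skew-symmetric. The first becomes two copies of $aI_m+N$ when the coordinates are permuted. So there is an invertible $P$ with $PAP^{-1}=J+R$, where $R$ is skew-symmetric and commutes with $J$. As $e^{-tR}$ is orthogonal, $|e^{-tJ}Px|=|Pe^{-tA}x|$. Hence, for some constant $L$ and all $x,t$,
\[
L^{-1}|e^{-tA}x|_*\le|e^{-tJ}Px|\le L|e^{-tA}x|_*.
\]
This proves the statement about the groups. If $D_A(x,y)=e^t$, then $w=e^{-tJ}P(x-y)$ satisfies $L^{-1}\le|w|\le L$, and $D_J(Px,Py)=e^tD_J(0,w)$. For such $w$ the number $D_J(0,w)$ lies between two positive constants.
\end{proof}

\begin{lemma}\label{sing}
Suppose that $A$ and $B$ have real eigenvalues and that $\sigma_i(e^{tA})\asymp\sigma_i(e^{tB})$ for every $i$. Then $A$ and $B$ have the same Jordan form.
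\end{lemma}

\begin{proof}
First consider the nilpotent Jordan block $N$ of size $m$. Let $GL_2(\R)$ act on $\operatorname{Sym}^{m-1}\R^2$, with the inner product inherited from the tensor power. Orthogonal matrices act orthogonally. The monomials $e_1^{m-1-j}e_2^j/j!$, $0\le j<m$, form an orthogonal basis, in which $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ acts by the matrix $e^{tN}$. Write $u_t=O\operatorname{diag}(r,1/r)\,O'$, with $O,O'$ orthogonal and $r=\|u_t\|\asymp|t|$. The middle factor multiplies the $j$-th monomial by $r^{m-1-2j}$. So the singular values of $e^{tN}$ are comparable to
\[
|t|^{m-1},\ |t|^{m-3},\ \dots,\ |t|^{1-m}.
\]

It follows that the singular values of $e^{tA}$ are comparable to functions $e^{\lambda t}|t|^w$. Here each Jordan block of $A$, with eigenvalue $\lambda$ and size $m$, contributes the pairs $(\lambda,w)$ with $w=m-1,m-3,\dots,1-m$. For two different pairs, the ratio of the corresponding functions tends to $0$ or $\infty$. Thus each pair $(\lambda,w)$ occurs with the same multiplicity $\nu(\lambda,w)$ for $A$ as for $B$. The number of blocks with eigenvalue $\lambda$ and size $m$ is $\nu(\lambda,m-1)-\nu(\lambda,m+1)$.
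\end{proof}

\section{An integral estimate on the ideal boundary}\label{estimate}

In this section we prove the inequality from the introduction. We use the standard norm for both matrices, and we assume that
\[
\tr A=\tr B=\tau.
\]
Let $F:(U,D_A)\to(U',D_B)$ be an $\eta$-quasisymmetric map between nonempty open subsets of $\R^n$. The main theorems need only the case $U=U'=\R^n$. The local case will give the corollaries.

\begin{proposition}\label{key}
Let $S\subset U$ be a closed Euclidean ball. There are constants $C$ and $t_0$ such that, for all $t\le t_0$ and all $v\in\R^n$,
\[
\int_{S\cap(S-v)}\big|e^{-tB}\big(F(x+v)-F(x)\big)\big|\,dx\le C\big(1+|e^{-tA}v|\big).
\]
\end{proposition}

\begin{proof}
Write $E_t=\Ball_A(0,e^t)$. By uniform continuity of $F$ near $S$, we can choose $t_0$ so that $S+E_{t_0}\subset U$ and so that, for $x\in S$ and $u\in E_{t_0}$, the $D_B$-ball about $F(x)$ of radius $D_B(F(x),F(x+u))$ lies in $U'$. For $t\le t_0$ and $x\in S$, put
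\[
\theta_t(x)=\frac{\vol F(x+E_t)}{\vol E_t}.
\]
A point $y\in U'$ lies in $F(x+E_t)$ only if $x\in F^{-1}(y)-E_t$. So Fubini's theorem gives
\begin{equation}\label{fubini}
\int_S\theta_t(x)\,dx\le\vol F(S+E_{t_0})<\infty.
\end{equation}

Next we bound a single short step. The constants $C_i$ below do not depend on $x$, $u$ or $t$. Let $x\in S$ and $0\ne u\in E_t$, and write $D_B(F(x),F(x+u))=e^s$. If $y\in U$ lies outside $x+E_t$, then $D_A(x,x+u)<D_A(x,y)$, and so $e^s<\eta(1)D_B(F(x),F(y))$. Therefore
\[
F(x+E_t)\supset\Ball_B\big(F(x),e^s/\eta(1)\big),
\]
and \eqref{volume} yields $e^{(s-t)\tau}\le C_1\theta_t(x)$.

If $n\ge2$, the real parts of the eigenvalues of $B$ lie in the open interval $(0,\tau)$. If $n=1$, then $B=\tau$. In either case $\|e^{rB}\|\le C_2(1+e^{r\tau})$ for all $r\in\R$. By the definition of $D_B$, the vector $e^{-sB}(F(x+u)-F(x))$ has length $1$. Hence
\begin{equation}\label{step}
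\big|e^{-tB}\big(F(x+u)-F(x)\big)\big|\le\|e^{(s-t)B}\|\le C_3\big(1+\theta_t(x)\big).
\end{equation}

Finally, given $v$, let $m=1+\lfloor|e^{-tA}v|\rfloor$ and $u=v/m$. Then $u\in E_t$. If $x$ and $x+v$ lie in $S$, so do the points $x+ju$ for $0\le j<m$. Apply \eqref{step} at these points, add, and integrate in $x$. The integral in the statement is then at most $mC_3\int_S(1+\theta_t)$, and \eqref{fubini} completes the proof.
\end{proof}

We shall use the estimate only through the following consequence.

\begin{lemma}\label{vanish}
Let $t_k\to-\infty$, and let $v_k\to v$ and $\ell_k\to\ell$ in $\R^n$. Suppose that
\[
|e^{-t_kA}v_k|\cdot|e^{t_kB^{\top}}\ell_k|\to0.
\]
Then $\langle\ell,F\rangle$ is constant on every segment in $U$ parallel to $v$.
\end{lemma}

\begin{proof}
For every vector $z$ we have $|\langle\ell_k,z\rangle|\le|e^{t_kB^{\top}}\ell_k|\,|e^{-t_kB}z|$. So for any closed Euclidean ball $S\subset U$ and all large $k$, Proposition \ref{key} gives
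\[
\int_{S\cap(S-v_k)}\big|\langle\ell_k,F(x+v_k)-F(x)\rangle\big|\,dx
\le C\big(1+|e^{-t_kA}v_k|\big)\,|e^{t_kB^{\top}}\ell_k|.
\]
The right side tends to $0$, by the hypothesis and because $\|e^{t_kB^{\top}}\|\to0$. By Fatou's lemma and continuity, $\langle\ell,F(x+v)-F(x)\rangle=0$ whenever $x$ and $x+v$ are interior points of $S$. The hypothesis persists when all the $v_k$ are multiplied by one scalar, so the same holds for every multiple of $v$. Thus $\langle\ell,F\rangle$ is locally constant along lines parallel to $v$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

In this section we apply Lemma \ref{vanish} twice, once for each theorem. The first application gives the local form of Theorem \ref{main1}.

\begin{proposition}\label{local}
Suppose there is a quasisymmetric map $F:(U,D_A)\to(U',D_B)$ between nonempty open subsets of $\R^n$. Then $A$ and $sB$ have the same real part Jordan form, where $s=\tr A/\tr B$.
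\end{proposition}

\begin{proof}
By \eqref{scale} we may replace $B$ by $sB$. By Lemma \ref{reduce} we may then replace both matrices by their real part Jordan forms and use the standard norm. Now $A$ and $B$ have real eigenvalues and equal traces.

We claim that each ratio $\sigma_i(e^{tB})/\sigma_i(e^{tA})$ is bounded away from $0$ as $t\to-\infty$. Suppose instead that, for some $i$, it tends to $0$ along a sequence $t_k\to-\infty$. By \eqref{svd} there are orthonormal bases $(v_k^p)_{p=1}^n$ and $(\ell_k^q)_{q=1}^n$ with
\[
|e^{-t_kA}v_k^p|=1/\sigma_p(e^{t_kA}),\qquad |e^{t_kB^{\top}}\ell_k^q|=\sigma_q(e^{t_kB}).
\]
Along a subsequence they converge to orthonormal bases $(v^p)$ and $(\ell^q)$. For $p\le i\le q$ we have
\[
|e^{-t_kA}v_k^p|\cdot|e^{t_kB^{\top}}\ell_k^q|\le\frac{\sigma_i(e^{t_kB})}{\sigma_i(e^{t_kA})}\to0.
\]
Take an $i$-dimensional cube in $U$ with edges parallel to $v^1,\dots,v^i$. By Lemma \ref{vanish}, the functions $\langle\ell^q,F\rangle$ with $i\le q\le n$ are constant on it. So $F$ maps the cube continuously and injectively into an affine subspace of dimension $i-1$. This is impossible, and the claim follows.

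The product of the $n$ ratios is $\det e^{tB}/\det e^{tA}=1$, so each ratio is also bounded above. Now apply Lemma \ref{sing}.
\end{proof}

\noindent{\bf Completing the proof of Theorem \ref{main1}.}
Necessity is a special case of Proposition \ref{local}. Conversely, if $A$ and $sB$ have the same real part Jordan form, then $(\R^n,D_A)$ is biLipschitz to $(\R^n,D_B^{1/s})$ by Lemma \ref{reduce} and \eqref{scale}. The identity map from the latter space to $(\R^n,D_B)$ is quasisymmetric. \qed

\medskip

We turn to Theorem \ref{main2}. Let $J\ne I_n$ be a matrix in Jordan form with real eigenvalues, the least of which is $1$. Write $D=D_J$. Let $\pi$ be the projection onto the generalized eigenspace of $1$ along the other generalized eigenspaces. Let $m\ge0$ be the largest integer for which $\Pi=(J-I_n)^m\pi$ is nonzero. Expanding the exponential on each generalized eigenspace gives
\begin{equation}\label{leading}
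\frac{e^{tJ}}{a(t)}\to\Pi\quad\text{as }t\to-\infty,\qquad\text{where } a(t)=\frac{e^tt^m}{m!}.
\end{equation}
Let $V$ be the image of $\Pi$, and call the cosets of $V$ \emph{leaves}. Since $J$ is the identity on $V$, we have $0\ne V\ne\R^n$, and $D(x,y)=|x-y|$ whenever $x$ and $y$ lie in the same leaf.

\begin{lemma}\label{leaves}
A quasisymmetric map $F:U\to U'$ between open subsets of $(\R^n,D)$ sends each segment in $U$ parallel to $V$ into a leaf. If $U=U'=\R^n$, then $F$ sends each leaf onto a leaf.
\end{lemma}

\begin{proof}
Let $v=\Pi w\in V$ and $\ell\perp V$, so that $\Pi^{\top}\ell=0$. By \eqref{leading}, as $t\to-\infty$ the vectors $v_t=e^{tJ}w/a(t)$ tend to $v$, and
\[
|e^{-tJ}v_t|\cdot|e^{tJ^{\top}}\ell|=|w|\,\frac{|e^{tJ^{\top}}\ell|}{|a(t)|}\to|w|\,|\Pi^{\top}\ell|=0.
\]
Lemma \ref{vanish} gives the first assertion. For the second, apply the first to both $F$ and $F^{-1}$.
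\end{proof}

Now let $F$ be an $\eta$-quasisymmetric map of $(\R^n,D)$ onto itself. For $x\ne y$, put
\[
\rho(x,y)=\frac{D(F(x),F(y))}{D(x,y)}.
\]

\begin{lemma}\label{stretch}
If $q\in x+V$ and $0<D(x,y)\le D(x,q)$, then $\rho(x,q)\le c\,\rho(x,y)$, where $c=2\eta(1)\eta(2)$.
\end{lemma}

\begin{proof}
For two leaves $H$ and $H'$, the number $\inf_{z\in H'}D(p,z)$ is the same for all $p\in H$, by translation invariance. Denote it by $D(H,H')$. It is positive if $H\ne H'$, because leaves are closed.

Let $H=x+V$ and $r=D(x,y)$. Since $V\ne\R^n$ and the dilations $e^{tJ}$ preserve $V$, there is a leaf $H'$ with $D(H,H')=r$. By Lemma \ref{leaves}, $F(H)$ and $F(H')$ are leaves. Put $\delta=D(F(H),F(H'))$. Choosing $z\in H'$ with $D(x,z)\le2r$, we get
\[
\delta\le D(F(x),F(z))\le\eta(2)D(F(x),F(y))=\eta(2)\,r\rho(x,y).
\]
If $p,p'\in H$ and $|p-p'|\le r$, then $D(p,p')\le D(p,z)$ for every $z\in H'$. Applying quasisymmetry and taking the infimum over $z$, we get
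\[
|F(p)-F(p')|\le\eta(1)\,\delta.
\]
Since $|x-q|\ge r$, the segment from $x$ to $q$ can be cut into at most $2|x-q|/r$ pieces of length at most $r$. The Euclidean triangle inequality now gives
\[
|F(x)-F(q)|\le\frac{2|x-q|}{r}\,\eta(1)\,\delta\le c\,|x-q|\,\rho(x,y).\qedhere
\]
\end{proof}

\noindent{\bf Completing the proof of Theorem \ref{main2}.}
First let $F$ be a self-map of $(\R^n,D)$ as above, and let $c'$ be the constant of Lemma \ref{stretch} for $F^{-1}$. Fix $x$, and let $y,z\ne x$. Since $F$ is a homeomorphism of $\R^n$, any $q\in x+V$ far enough from $x$ satisfies
\[
D(x,q)\ge D(x,y)\quad\text{and}\quad D(F(x),F(q))\ge D(F(x),F(z)).
\]
Lemma \ref{stretch} gives $\rho(x,q)\le c\,\rho(x,y)$. Applied to $F^{-1}$, it gives $1/\rho(x,q)\le c'/\rho(x,z)$. Hence
\[
\rho(x,z)\le cc'\rho(x,y)\qquad\text{for all } y,z\ne x.
\]
As $\rho$ is symmetric, two pairs $(x,y)$ and $(x',y')$ with $x\ne x'$ can be compared through the pair $(x,x')$. Thus $\sup\rho\le(cc')^2\inf\rho$. So $F$ is a $cc'$-quasisimilarity, and $cc'$ depends only on $\eta$.

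Now let $F$ be as in the theorem. By Theorem \ref{main1}, the matrices $A/\lambda_1$ and $B/\mu_1$ have the same real part Jordan form $J$. Its least eigenvalue is $1$, and $J\ne I_n$. By Lemma \ref{reduce} and \eqref{scale}, there are linear biLipschitz maps
\[
P:(\R^n,D_A^{\lambda_1})\to(\R^n,D_J),\qquad Q:(\R^n,D_B^{\mu_1})\to(\R^n,D_J),
\]
which do not depend on $F$. The preceding paragraph applies to $QFP^{-1}$. So $F:(\R^n,D_A^{\lambda_1})\to(\R^n,D_B^{\mu_1})$ is a $K_1$-quasisimilarity, with $K_1$ determined by $\eta$, $A$, $B$ and the inner products. Raising both quasimetrics to the power $1/\mu_1$ finishes the proof. \qed

\section{Proof of the corollaries}\label{cors}

In this section we pass from the boundaries to the groups. We use the following standard facts about Gromov hyperbolic spaces. See \cite{Pa} and \cite{BS}, and see \cite[Section 5]{SX} for the comparison between visual and parabolic visual metrics.

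A quasiisometry $f:G_A\to G_B$ induces a homeomorphism $F$ of $\R^n\cup\{\infty\}$. Each point of $U=\R^n\setminus\{F^{-1}(\infty)\}$ has an open neighborhood on which $F$ is quasisymmetric from $D_A$ to $D_B$. If $F(\infty)=\infty$, then $F$ is quasisymmetric on all of $\R^n$. Two quasiisometries $G_A\to G_B$ with the same boundary map are at bounded distance from each other.

\medskip

\noindent{\bf Proof of Corollary \ref{c1}.}
If $G_A$ and $G_B$ are quasiisometric, apply Proposition \ref{local} near a point of $U$. The converse follows from Lemma \ref{reduce}, since $(x,t)\mapsto(x,st)$ is a biLipschitz map $G_{sB}\to G_B$. \qed

\medskip

For Corollary \ref{c2} we need a well known distance formula, whose proof we include. We use the convention $\log0=-\infty$.

\begin{lemma}\label{distance}
Let $p=(x,t)$ and $q=(y,t')$ be points of $G_A$, and let $h=\max\{t,t',\log D_A(x,y)\}$. Then $d(p,q)=2h-t-t'+O(1)$, uniformly in $p$ and $q$.
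\end{lemma}

\begin{proof}
Since $e^{-hA}(x-y)$ lies in the bounded set $\Ball_A(0,1)$, the path that rises to height $h$, crosses horizontally and descends has length $2h-t-t'+O(1)$.

Conversely, take a unit speed path of length $L$ from $p$ to $q$, and put $b=(t+t'+L)/2$. Then $b\ge\max\{t,t'\}$. At time $u$ the height of the path is at most
\[
\min\{t+u,\ t'+L-u\}=b-|u-(b-t)|.
\]
There are $C,\alpha>0$ with $|e^{rA}w|_*\le Ce^{\alpha r}|w|_*$ for all $r\le0$ and all $w$. Integrating the horizontal velocity, we obtain
\[
|e^{-bA}(x-y)|_*\le C\int_{\R}e^{-\alpha|u|}\,du.
\]
Hence $\log D_A(x,y)\le b+O(1)$. So $h\le b+O(1)$, which is the required lower bound for $L$.
\end{proof}

\noindent{\bf Proof of Corollary \ref{c2}.}
We first show that $F(\infty)=\infty$. By Corollary \ref{c1}, we may compose $F$ with linear maps as in the proof of Theorem \ref{main2}. So we may assume that $F$ is locally quasisymmetric on $U$ from $D_J$ to $D_J$, with $J$ and $V$ as in Section \ref{proofs}.

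Suppose that $F(\infty)=p\in\R^n$, and fix $0\ne v\in V$. All but one of the lines parallel to $v$ lie in $U$. By Lemma \ref{leaves}, each of these is mapped into a leaf. Letting a point of the line tend to $\infty$, we see that this leaf is $p+V$. Since $n\ge2$, it follows that $F$ maps a nonempty open set into $p+V$. This is impossible, because $F$ is a homeomorphism and $V\ne\R^n$. Hence $F(\infty)=\infty$.

We now return to the original $F$. By Theorem \ref{main2},
\[
\log D_B(F(x),F(y))=\epsilon\log D_A(x,y)+O(1)\qquad(x\ne y).
\]
By Lemma \ref{distance}, the bijection $g(x,t)=(F(x),\epsilon t)$ therefore satisfies
\[
d(g(p),g(q))=\epsilon\,d(p,q)+O(1).
\]
It sends the vertical geodesic over $x$ to the one over $F(x)$, so its boundary map is $F$. Thus $f$ is at bounded distance from $g$, and satisfies the same estimate. \qed

\end{document}
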